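# Dimension-free empirical Bayes rates on compact Riemannian manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jaffe, Santoro and Sen introduced nonparametric empirical Bayes denoising for Riemannian Gaussian noise on a compact $m$-manifold. Their rate $n^{-(2r-2)/(2r+m)}$ assumes that the marginal density lies in $H^r$, and it deteriorates with the dimension. We show that $m$ can be replaced by $\min\{m,2r-3\}$, and that $r=2$ holds for every square-integrable prior density. This gives the rate $n^{-2/5}$ on every compact manifold, and the exponent cannot be improved in any dimension. For arbitrary priors we obtain $(\log n/n)^{1/3}$, again with optimal exponent. We also determine the minimax rates on spheres, real projective spaces (including $SO(3)$) and tori. Finally, we replace their $O(\sigma^5)$ bound on the excess risk of the oracle denoiser by an exact $\sigma^8$ asymptotic, and by a sharp $O(\sigma^6)$ bound valid for all priors.

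## 1. Introduction

### Setting

Let $M$ be a smooth compact connected Riemannian manifold without boundary, of dimension $m$, volume $|M|$ and distance $d$. Let $0<\sigma\le \operatorname{diam}M$ be known. A latent point $\Theta$ has an unknown law $G$. Given $\Theta=\theta$, the measurement $X$ has density
$$p_\theta(x)=Z(\theta)^{-1}e^{-d^2(x,\theta)/2\sigma^2}.$$
We observe $X_1,\dots,X_n$, i.i.d. with density $f=f_G=\int p_\theta\,dG(\theta)$. If $G$ has a density $g$, we write $f=Kg$.

The risk of a denoiser $\delta:M\to M$ is $R(\delta)=\mathbb E\,d^2(\delta(X),\Theta)$. It is minimized by the posterior Fréchet mean $\delta_B$. The Tweedie–Eddington formula [JSS, Lemma 3.1] states that
$$\mu(x):=\mathbb E[\operatorname{Log}_x\Theta\mid X=x]=\sigma^2\nabla\log f(x)$$
whenever $G(\operatorname{Cut}x)=0$. By Fubini's theorem this holds for almost every $x$. Following [JSS], define the *tangential Bayes denoiser* and the associated loss by
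$$\delta_T(x)=\operatorname{Exp}_x\mu(x),\qquad D_T(\delta)=\int_M d^2(\delta(x),\delta_T(x))f(x)\,dx .$$
The *minimax risk* of a class of priors is $\inf_{\hat\delta}\sup_G\mathbb E D_T(\hat\delta)$.

We write $\|\cdot\|$ for the $L^2$ norm and $\|h\|_{H^s}=\|(1+\Delta)^{s/2}h\|$, where $\Delta\ge0$ is the Laplacian. Fix $0<\alpha<|M|^{-1}<\beta$ and $L>|M|^{-1/2}$. For $s\ge 0$, let $\mathcal G_s$ be the class of densities with $\alpha\le g\le\beta$ and $\|g\|_{H^s}\le L$.

### Previous results

The best results I know of for this problem are those of Jaffe, Santoro and Sen [JSS].

1. If $g\in L^\infty$ and $f\in H^r$ with $r>1$, a series estimator achieves $\mathbb ED_T\lesssim n^{-(2r-2)/(2r+m)}$ (their Theorem 3.17). For non-uniform priors they verify the hypothesis on compact Lie groups and on $S^2$. On a general manifold they obtain only $r=1$, which gives no rate. Priors without a density are left open.
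2. On the circle, the minimax risk of $\mathcal G_s$ is of order $n^{-(2s+2)/(2s+5)}$ (Theorem 3.22). All other manifolds are left open.
3. If $g$ is positive and $C^1$, then $R(\delta_T)-R(\delta_B)=O(\sigma^5)$ (Theorem 3.8). Bounds on $D_T$ are transferred to the risk by $R(\delta)\le(1+\varepsilon)R(\delta_T)+C_\varepsilon D_T(\delta)$ (Lemma 3.18).

### New results

In Theorems 1 and 2, $\sigma$ is fixed and $n\ge2$. Constants do not depend on $n$ or on the prior.

**Theorem 1 (every compact manifold).** For $r\ge2$ put $m_r=\min\{m,2r-3\}$.

(a) For each $r\ge2$ there is a denoiser such that, whenever $g\in L^2$ and $f\in H^r$,
$$\mathbb ED_T(\hat\delta)\le C\big(\|g\|^2+\|f\|_{H^r}^2\big)\,n^{-\frac{2r-2}{2r+m_r}} .$$
Moreover $\|f\|_{H^2}\le C\|g\|$ always holds. So, with no smoothness assumption,
$$\mathbb ED_T(\hat\delta)\le C\|g\|^2\,n^{-2/5}.$$

(b) There is a denoiser such that, for every probability measure $G$,
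$$\mathbb ED_T(\hat\delta)\le C(\log n/n)^{1/3}.$$
This also holds if $\Theta_1,\dots,\Theta_n$ are deterministic and $G$ is their empirical measure.

(c) These exponents are optimal in every dimension. If $m_r$ is an integer, the rate in (a) is the minimax rate of $\{\alpha\le g\le\beta,\ \|f\|_{H^r}\le L\}$ on $\mathbb{RP}^{m_r}\times\mathbb T^{m-m_r}$. On $\mathbb T^m=(S^1)^m$, the minimax risk over all priors is at least $cn^{-1/3}$.

**Theorem 2 (exact rates).** For $s\ge0$, the minimax risk of $\mathcal G_s$ is of order $n^{-\gamma}$, with $\gamma$ as follows.

| $M$ | $\gamma$ | Example | [JSS] | Here |
|---|---|---|---|---|
| $S^m$ | $\frac{2s+2m}{2s+3m+2}$ | $S^2$, $g$ bounded | $1/3$ | $1/2$ |
| $\mathbb{RP}^m$ | $\frac{2s+m+1}{2s+2m+3}$ | $SO(3)$, $g\in C^2$ | $2/7$ | $8/13$ |
| $\mathbb T^m$ | $\min\big\{\frac{2s+2}{2s+5},\frac{2s+4m-2}{2s+5m}\big\}$ | $\mathbb T^2$, $g\in C^2$ | $1/3$ | $2/3$ |

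The one exception is the torus at the transition point $s=5$, where our upper bound has an extra factor $(\log n)^{4(m-1)/5}$.

On every homogeneous $M$, the exponent $\min\{\frac{2s+2}{2s+5},\frac{2s+m+1}{2s+2m+3}\}$ is achievable, with an extra factor $\sqrt{\log n}$ at $s=1/2$. By the table, no larger exponent holds for all homogeneous $m$-manifolds.

**Theorem 3 (distance to the Bayes risk).**

(a) There is $C=C(M)$ such that, for every $\sigma$, every prior and every denoiser $\delta$,
$$R(\delta)-R(\delta_B)\le C\big(D_T(\delta)+\sigma^6\big).\tag{1}$$
If $M$ is not flat, then $\sup_G\{R(\delta_T)-R(\delta_B)\}\asymp\sigma^6$ as $\sigma\to0$.

(b) If $g$ is positive and $C^1$, then (1) holds with $\sigma^8$ in place of $\sigma^6$ and $C=C(M,g)$. Moreover,
$$R(\delta_T)-R(\delta_B)=\frac{\sigma^8}{9}\int_M|\operatorname{Ric}(\nabla\log g)|^2g\,dx+o(\sigma^8).$$
The corrected rule $x\mapsto\operatorname{Exp}_x\big((I+\tfrac{\sigma^2}3\operatorname{Ric})\,\sigma^2\nabla\log f(x)\big)$ has excess risk $O(\sigma^{10})$.

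The next result is uniform in the noise level. It shows that the slow term $n^{-2/5}$ has an exponentially small coefficient.

**Theorem 4 (small noise).** Let $\varepsilon>0$ and $n\sigma^m\ge1$. There is a denoiser such that, whenever $\alpha\le g\le\beta$,
$$\mathbb ED_T(\hat\delta)\le C\sigma^2\big[(n\sigma^m)^{-1+\varepsilon}+e^{-c/\sigma^2}n^{-2/5}\big],$$
$$\mathbb ER(\hat\delta)-R(\delta_B)\le C\big[\sigma^2(n\sigma^m)^{-1+\varepsilon}+\sigma^6\big].$$
Here $c,C>0$ depend only on $M,\alpha,\beta,\varepsilon$.

### Method and related work

The part of $K$ with output frequency about $N$ has operator norm $O(N^{-2})$ and Hilbert–Schmidt norm $O(N^{-3/2})$, in every dimension. So only a few of the roughly $N^m$ directions at that frequency can carry much signal. These directions are determined by $K$, which is known, and we estimate only along them.

The distributional Hessian of the distance function is studied in [MMU]. Recently Qiu, Yao and Yu [QYY] proved that the averaged logarithm field of a continuous density is $C^1$. Our Lemma 5 is close in spirit to their result, and we give a short direct proof of the form we need. The statistical tools are adapted from spectral cut-off in inverse problems and from least squares over convex hulls. The latter is a familiar source of dimension-free bounds for neural networks [Ba].

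## 2. Estimates for the kernel

In this section constants do not depend on $\sigma$. We use three standard facts.

**(F1)** Along every unit-speed geodesic $c$, the function $d^2(c(t),\theta)-Ct^2$ is concave. In a small coordinate ball, $d^2(\cdot,\theta)-C|\cdot|^2$ is concave. The constant is uniform in $\theta$; see [CMS, §3] or [Vi, Ch. 10]. These functions are uniformly Lipschitz, so their distributional Hessians are measures of uniformly bounded mass on any smaller ball.

**(F2)** The set $\{(x,\theta):\theta\notin\operatorname{Cut}x\}$ is open, symmetric and of full measure. On it, $d^2$ is smooth and $\nabla_xd^2=-2\operatorname{Log}_x\theta$.

**(F3)** In normal coordinates the volume density is bounded and equals $1+O(|v|^2)$. Hence, uniformly in $\theta$, we have $Z(\theta)\asymp\sigma^m$ and
$$Z(\theta)=(2\pi\sigma^2)^{m/2}(1+O(\sigma^2)),\qquad \int e^{-d^2(x,\theta)/4\sigma^2}dx\le C\sigma^m,\qquad\int d^q(x,\theta)p_\theta(x)\,dx\le C_q\sigma^q .$$

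Put $u=d^2/2$.

**Lemma 5.** Let $U,U'$ be small coordinate balls. On $U\times U'$, each $\partial_{x_i}\partial_{x_j}u$ is a signed measure. Both marginals of its total variation are at most $C$ times Lebesgue measure.

*Proof.* Let $\xi=\partial_xu$ and $\zeta=\partial_\theta u$, which are bounded and defined almost everywhere. For a bounded function $w$, a coordinate direction $e$ and an open set $\Omega$, recall that
$$|\partial_ew|(\Omega)=\sup_{\Omega'\Subset\Omega}\ \limsup_{h\to0}\frac1{|h|}\int_{\Omega'}|w(z+he)-w(z)|\,dz.\tag{2}$$
The right side is finite exactly when $\partial_ew$ is a finite measure on $\Omega$. Write $|\partial_xw|=\sum_i|\partial_{x_i}w|$, and likewise for $\theta$. By (F1) and Fubini's theorem, for open $O\subset U$ and $O'\subset U'$,
$$|\partial_x\xi|(U\times O')\le C|O'|,\qquad|\partial_\theta\zeta|(O\times U')\le C|O|.$$
The first inequality bounds the $\theta$-marginal.

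For the $x$-marginal we use the geodesic flow. By (F2), the geodesic leaving $\theta$ with momentum $-\zeta$ arrives at $x$ at time one with momentum $\xi$. Thus $\xi=F(\theta,\zeta)$ almost everywhere. The map $F$ is smooth near the compact set of pairs $(\theta,\zeta)$ with $\theta\in\overline{U'}$, speed at most $\operatorname{diam}M$ and endpoint in $\overline U$. It is therefore Lipschitz on that set, and (2) gives
$$|\partial_x\xi|\le C|\partial_x\zeta|,\qquad|\partial_\theta\xi|\le C(\mathrm{Leb}+|\partial_\theta\zeta|).$$
As distributions, $\partial_{x_i}\zeta_j=\partial_{\theta_j}\xi_i$. Chaining the inequalities gives $|\partial_x\xi|(O\times U')\le C|O|$. ∎

Put $\Lambda=(1+\sigma^2\Delta)^{1/2}$. For $N\ge1$, let $P_N$ be the spectral projection onto $\{\Lambda\le N\}$. By Weyl's law, $\operatorname{rank}P_N\le C(N/\sigma)^m$.

**Proposition 6.** We have $\|\Lambda^2K\|_{L^2\to L^2}\le C$. Moreover, with $\eta=e^{-c/\sigma^2}$, we can write $p_\theta=p_\theta^0+p_\theta^1$ so that, for all $q\ge0$ and $N\ge1$,
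$$\|\Lambda^qp^0_\theta\|\le C_q\sigma^{-m/2},\qquad\|\Lambda^2P_Np^1_\theta\|\le C\eta N^{1/2},\qquad\|\Lambda(I-P_N)p^1_\theta\|\le C\eta N^{-1/2}.$$

*Proof.* Take $\chi\in C^\infty(M\times M)$ equal to $1$ near the diagonal and supported where $d$ is less than the injectivity radius. Put $p^0=\chi p$ and $p^1=(1-\chi)p$.

*The near part.* On the support of $\chi$, the function $u$ is smooth and $|\nabla_xu|=d$. So for integers $j\ge0$,
$$|\Lambda^{2j}p^0_\theta(x)|\le C_j\sigma^{-m}e^{-d^2(x,\theta)/4\sigma^2}.$$
By (F3), this gives the bound on $\|\Lambda^qp^0_\theta\|$. By Schur's test, the kernel $\Lambda^2p_\theta^0(x)$ defines an operator of norm at most $C$ on $L^2$.

*The far part: operator bound.* Let $\kappa=\sigma^{-m}(1-\chi)e^{-u/\sigma^2}$. In coordinates,
$$\partial_{x_i}\kappa=-\sigma^{-m}e^{-u/\sigma^2}\partial_{x_i}\chi-\sigma^{-2}\kappa\,\xi_i .$$
On the support of $1-\chi$, the function $u$ is bounded away from zero. Hence $\kappa$, the first term above, and the coefficient of $\xi_i$ all have Lipschitz norm at most $C\eta$. By Lemma 5, $\nu=\partial_{x_i}\partial_{x_j}\kappa$ is a measure, and both marginals of $|\nu|$ are at most $C\eta\,\mathrm{Leb}$. For test functions $\varphi$ on $U$ and $h$ on $U'$, Cauchy–Schwarz with respect to $|\nu|$ gives
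$$\Big|\iint\kappa(x,\theta)\,\partial_i\partial_j\varphi(x)\,h(\theta)\,dx\,d\theta\Big|=\Big|\int\varphi(x)h(\theta)\,d\nu\Big|\le C\eta\|\varphi\|\|h\|.$$
Using a partition of unity, the operator with kernel $\kappa$ maps $L^2$ to $H^2$ with norm at most $C\eta$. Since $p^1_\theta=\kappa(\cdot,\theta)\,\sigma^m/Z(\theta)$ and $\sigma^m/Z$ is bounded, we get $\|\Lambda^2K\|\le C$.

*The far part: fixed $\theta$.* The function $p^1_\theta$ has Lipschitz norm at most $C\eta$. By (F1), its coordinate Hessians have mass at most $C\eta$. Mollify it in charts at scale $c/N$ to obtain $h_1$, and put $h_2=p^1_\theta-h_1$. Then
$$\|\nabla^2h_1\|_{L^1}\le C\eta,\quad\|\nabla^2h_1\|_\infty\le C\eta N,\quad\|h_2\|_{W^{1,1}}\le C\eta/N,\quad\|h_2\|_{W^{1,\infty}}\le C\eta .$$
Since $\|w\|^2\le\|w\|_{L^1}\|w\|_\infty$, we obtain $\|\Lambda^2h_1\|\le C\eta N^{1/2}$ and $\|\Lambda h_2\|\le C\eta N^{-1/2}$. Finally, both $\|\Lambda^2P_Np^1_\theta\|$ and $N\|\Lambda(I-P_N)p^1_\theta\|$ are at most $\|\Lambda^2h_1\|+N\|\Lambda h_2\|$. ∎

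For fixed $\sigma$, Proposition 6 gives
$$\|Kg\|_{H^2}\le C_\sigma\|g\|,\qquad\|\Lambda^2P_Np_\theta\|^2\le C_\sigma N,\qquad\|\Lambda(I-P_N)p_\theta\|^2\le C_\sigma/N.\tag{3}$$

## 3. Upper bounds on every manifold

### From densities to denoisers

As in [JSS], given an estimate $\hat f$ and a number $0<\rho\le\min f$, set
$$\hat\delta(x)=\operatorname{Exp}_x\big(\sigma^2\nabla\hat f(x)/\max\{\hat f(x),\rho\}\big).$$

**Lemma 7.** With $C=C(M)$,
$$D_T(\hat\delta)\le C\sigma^2\rho^{-2}\|f\|_\infty\big(1+\|\sigma\nabla\log f\|_\infty^2\big)\,\|\Lambda(\hat f-f)\|^2 .$$

*Proof.* We have $|\mu|\le\operatorname{diam}M$, and therefore $d(\operatorname{Exp}_x\mu,\operatorname{Exp}_xw)\le C|\mu-w|$ for all $w$. This follows from smoothness if $|w|\le2\operatorname{diam}M$, and is trivial otherwise. With $\bar f=\max\{\hat f,\rho\}$,
$$\frac{\nabla\hat f}{\bar f}-\frac{\nabla f}{f}=\frac{\nabla(\hat f-f)+(f-\bar f)\nabla\log f}{\bar f}.\tag{4}$$
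Now use $|f-\bar f|\le|f-\hat f|$ and $\|\Lambda h\|^2=\|h\|^2+\sigma^2\|\nabla h\|^2$. ∎

For fixed $\sigma$ we take $\rho=\min_{x,\theta}p_\theta(x)>0$. Then $D_T(\hat\delta)\le C\|\Lambda(\hat f-f)\|^2$ uniformly over all priors.

### The estimator

Fix $s\ge0$, $N\ge1$ and $\tau>0$. Let $(\phi_j)$ be a real orthonormal basis of the range of $P_N$. The series estimator used in [JSS] is
$$\tilde f=\sum_j\Big(\frac1n\sum_i\phi_j(X_i)\Big)\phi_j .$$
Put $T=\Lambda P_NK\Lambda^{-s}$. Let $Q$ be the spectral projection of $TT^*$ onto eigenvalues larger than $\tau^2$. Our estimator is
$$\hat f=\Lambda^{-1}Q\Lambda\tilde f .$$

**Lemma 8.** With $\mathcal V=\operatorname{tr}(Q\Lambda^2Q)$,
$$\mathbb E\|\Lambda(\hat f-f)\|^2\le\|\Lambda(I-P_N)f\|^2+\tau^2\|\Lambda^sg\|^2+\|f\|_\infty\mathcal V/n.\tag{5}$$
For every $J\ge1$,
$$\mathcal V\le C\sigma^{-m}J^{m+2}+\tau^{-2}\|\Lambda^2(I-P_J)P_NK\Lambda^{-s}\|_{HS}^2.\tag{6}$$

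*Proof.* We have the orthogonal decomposition
$$\Lambda(\hat f-f)=Q\Lambda(\tilde f-P_Nf)-(I-Q)T\Lambda^sg-\Lambda(I-P_N)f,$$
and $\|(I-Q)T\|\le\tau$. Let $(e_i)$ be an orthonormal basis of the range of $Q$. The first term has expected squared norm
$$\frac1n\sum_i\operatorname{Var}\big(\Lambda e_i(X_1)\big)\le\|f\|_\infty\mathcal V/n.$$
This proves (5).

For (6), work in the finite-dimensional range of $P_N$ and write
$$\mathcal V=\operatorname{tr}(Q\Lambda^2P_J)+\operatorname{tr}(Q\Lambda^2(I-P_J)).$$
Use $Q\le I$ and Weyl's law in the first trace, and $Q\le\tau^{-2}TT^*$ in the second. ∎

We evaluate Hilbert–Schmidt norms by the identity $\|AK\|_{HS}^2=\int\|Ap_\theta\|^2d\theta$.

### Proof of Theorem 1(a)

The $H^2$ bound is part of (3). Take $s=0$ and $\tau=N^{1-r}$. With $J=N$, (6) gives $\mathcal V\le CN^{m+2}$. With $J=1$, (6) and (3) give $\mathcal V\le C\tau^{-2}N=CN^{2r-1}$. Hence $\mathcal V\le CN^{m_r+2}$, and (5) is at most
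$$C\big(\|f\|_{H^r}^2+\|g\|^2\big)N^{2-2r}+CN^{m_r+2}/n.$$
Choose $N=n^{1/(2r+m_r)}$ and note that $\|g\|^2\ge1/|M|$. For $r=2$ we have $m_r=1$, and the exponent is $2/5$. ∎

### Proof of Theorem 1(b)

Let $N=(n/\log n)^{1/3}$ and
$$B=I+N^2\big(I-e^{-\sigma^2\Delta/N^2}\big).$$
This operator is a function of $\Lambda$, and it lies between $\frac12\min\{\Lambda^2,N^2\}$ and $2\min\{\Lambda^2,N^2\}$. The heat semigroup contracts $L^\infty$, so $\|B\|_{L^\infty\to L^\infty}\le3N^2$. By (3), the functions $\psi_\theta=Bp_\theta$ satisfy
$$\|\psi_\theta\|^2\le CN,\qquad\|\psi_\theta\|_\infty\le CN^2,\qquad\|\psi_\theta-\psi_{\theta'}\|_\infty\le CN^2d(\theta,\theta').$$

Let $\hat f=f_{\hat G}$ minimize
$$\langle h,Bh\rangle-\frac2n\sum_iBh(X_i)$$
over all mixture densities $h$. These form a compact convex subset of $C(M)$, and the criterion is continuous and strictly convex. So $\hat f$ exists, is unique, and depends continuously on the data.

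Put $v=\hat f-f$ and $W(\theta)=n^{-1}\sum_i\psi_\theta(X_i)-\int\psi_\theta f$. Comparing the criterion at $\hat f$ and at $f$ gives
$$\tfrac12\|\Lambda P_Nv\|^2\le\langle v,Bv\rangle\le2\int W\,d(\hat G-G)\le4\sup_\theta|W(\theta)|.$$
In both sampling models, $W(\theta)$ is an average of independent centered variables. They are bounded by $CN^2$, and their average variance is at most $\int\psi_\theta^2f\le CN$. Apply Bernstein's inequality on an $N^{-3}$-net of $M$ with $O(N^{3m})$ points. This gives
$$\mathbb E\sup_\theta|W(\theta)|\le C\Big(\sqrt{\frac{N\log n}n}+\frac{N^2\log n}n+\frac1N\Big)=\frac{3C}N .$$
By (3) and convexity, $\|\Lambda(I-P_N)v\|^2\le C/N$. Lemma 7 completes the proof. ∎

### Proof of Theorem 4

By (F2) and (F3), $c\alpha\le f\le C\beta$ and $\sigma|\nabla f|\le C\beta$. With $\rho=c\alpha$, Lemma 7 gives $D_T(\hat\delta)\le C\sigma^2\|\Lambda(\hat f-f)\|^2$, uniformly in $\sigma$.

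Take $s=0$ and $q>(m+2)/(2\varepsilon)$. By Proposition 6, the Hilbert–Schmidt norm in (6) is at most $CH$, where
$$H=\sigma^{-m/2}J^{-q}+\eta N^{1/2}.$$
Also $\|\Lambda(I-P_N)f\|\le C/N$. With $\tau^2=H/\sqrt n$, Lemma 8 gives
$$\mathbb E\|\Lambda(\hat f-f)\|^2\le C\Big(\frac{J^{m+2}}{n\sigma^m}+\frac{J^{-q}}{\sqrt{n\sigma^m}}+\frac1{N^2}+\eta\sqrt{\frac Nn}\Big).$$
Choose $J=(n\sigma^m)^{1/(2q)}$ and $N=(n/\eta^2)^{1/5}$. The right side is then at most $C[(n\sigma^m)^{-1+\varepsilon}+\eta^{4/5}n^{-2/5}]$. The risk bound follows from (1), which is proved in Section 6. ∎

## 4. Upper bounds in Theorem 2

In this section and the next, $\sigma$ is fixed. Put
$$\gamma(k,b)=\frac{2s+2b-2}{2s+2b+k}.$$
The exponents in Theorem 2 are $\gamma(m,m+1)$, $\gamma(m,\frac{m+3}2)$, $\gamma(1,2)$ and $\gamma(m,2m)$.

### Homogeneous manifolds

Here $K$ commutes with all isometries. Choose Killing fields $Y_i$ that span every tangent space. The operator $\Delta_0=-\sum_iY_i^2$ is elliptic, self-adjoint and nonnegative, and it commutes with $K$.

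We may use $\Delta_0$ in place of $\Delta$ in the definition of $\Lambda$. Indeed, for fixed $\sigma$, the proofs of (3) and Lemmas 7 and 8 need only Weyl's law and the equivalence $\|\Lambda^th\|\asymp\|h\|_{H^t}$. On $S^m$, $\mathbb{RP}^m$ and $\mathbb T^m$ we keep $\Delta$, which already commutes with $K$.

By commutation, $\|\Lambda^{s+2}f\|\le C\|\Lambda^sg\|\le C$ on $\mathcal G_s$. With $N=\tau^{-1/(s+1)}$, (5) gives $\mathbb ED_T\le C(\tau^2+\mathcal V/n)$. Optimizing over $\tau$, we obtain
$$\mathcal V\le C\tau^{-(k+2)/(s+b-1)}\quad\Longrightarrow\quad\mathbb ED_T\le Cn^{-\gamma(k,b)}.\tag{7}$$

By (3), $\|\Lambda^{2-s}(P_{2A}-P_A)K\|_{HS}^2\le CA^{1-2s}$ for $A\ge1$. We sum this over dyadic $A$ in (6).

- If $s<1/2$, take $J=1$. Then $\mathcal V\le C\tau^{-2}N^{1-2s}=C\tau^{-3/(s+1)}$, which is (7) with $(k,b)=(1,2)$.
- If $s=1/2$, the same choice gives $\mathcal V\le C\tau^{-2}\log(2/\tau)$. The resulting rate is $(\log n/n)^{1/2}$.
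- If $s>1/2$, then $\mathcal V\le C(J^{m+2}+\tau^{-2}J^{1-2s})$. The choice $J=\tau^{-2/(2s+m+1)}$ gives (7) with $(k,b)=(m,\frac{m+3}2)$.

This proves the claim for homogeneous manifolds.

### Spheres and projective spaces

By the Funk–Hecke formula, $K$ acts on spherical harmonics of degree $\ell$ by a scalar $\kappa_\ell$, and $|\kappa_\ell|\le1$. On $\mathbb{RP}^m$ only even $\ell$ occur. The group $SO(3)$ is a rescaled $\mathbb{RP}^3$, and rescaling only changes $\sigma$ and the constants.

**Lemma 9.** For all sufficiently large $\ell$, we have $|\kappa_\ell|\asymp\ell^{-(m+1)}$ on $S^m$ and $|\kappa_\ell|\asymp\ell^{-(m+3)/2}$ on $\mathbb{RP}^m$.

The restriction to large $\ell$ is needed: on the circle, eigenvalues vanish for some values of $\sigma$ [NYPS, Prop. 3.3.2].

*Proof.* Let $h_0(t)=e^{-t^2/2\sigma^2}$. Let $\varphi_\ell(t)$ be the zonal harmonic with $\varphi_\ell(0)=1$, so that $|\varphi_\ell|\le1$. Up to a constant factor, $\kappa_\ell$ is the integral of $h_0\varphi_\ell\sin^{m-1}t$, over $[0,\pi]$ for $S^m$ and over $[0,\pi/2]$ for $\mathbb{RP}^m$.

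*The sphere.* As a function of $z=\cos t$, $h_0$ is smooth on $(-1,1]$. Near $-1$ it equals $F_0(z)+(1+z)^{1/2}F_1(z)$, where $F_0,F_1$ are analytic and $F_1(-1)=-\sqrt2\,h_0'(\pi)\ne0$.

So for any $q$ we can write $h_0$ as a finite sum $\sum_{j\ge0}c_j(1+z)^{j+1/2}$, with $c_0\neq0$, plus a function in $C^{2q}(S^m)$. The latter contributes $O(\ell^{-2q})$, as one sees by applying $\Delta^q$. For non-integer $a>0$, Rodrigues' formula and $\ell$ integrations by parts give
$$\int_0^\pi(1+\cos t)^a\varphi_\ell(t)\sin^{m-1}t\,dt=(-1)^\ell\,\frac{2^{a+m-1}\Gamma(\frac m2)\Gamma(a+\frac m2)}{\Gamma(-a)}\cdot\frac{\Gamma(\ell-a)}{\Gamma(\ell+a+m)}.$$
This has exact order $\ell^{-2a-m}$, so the term $a=1/2$ dominates.

*Projective space.* For $h$ smooth and even on $[-\pi/2,\pi/2]$, let $I_\ell(h)=\int_0^{\pi/2}h\varphi_\ell\sin^{m-1}t\,dt$. Put $\lambda=\ell(\ell+m-1)$. For even $\ell$ we have $\varphi_\ell'(\pi/2)=0$, so Green's formula gives
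$$\lambda I_\ell(h)=h'(\pi/2)\varphi_\ell(\pi/2)+I_\ell(\Delta h).$$
The radial function $\Delta h$ is again smooth and even. Iterating, we find for any $q$ that
$$I_\ell(h_0)=\varphi_\ell(\pi/2)\big(h_0'(\pi/2)\lambda^{-1}+O(\lambda^{-2})\big)+O(\lambda^{-q}).$$
Finally, $h_0'(\pi/2)\ne0$ and $|\varphi_{2j}(\pi/2)|=(\frac12)_j/(\frac m2)_j\asymp j^{-(m-1)/2}$, where $(a)_j$ is the rising factorial. ∎

Let $b=m+1$ on $S^m$ and $b=(m+3)/2$ on $\mathbb{RP}^m$. In degree $\ell$, the singular value of $T$ is at most $C(1+\ell)^{1-s-b}$. So $Q$ retains only degrees $\ell\le C\tau^{-1/(s+b-1)}$, and (7) applies with $k=m$.

### Tori

The kernel on $\mathbb T^m$ is a product of circle kernels. For a frequency $j\in\mathbb Z^m$, put $a_i=1+|j_i|$. By Lemma 9, the eigenvalue of $K$ is $O(\prod_ia_i^{-2})$. By symmetry we may assume that $a_1$ is the largest $a_i$. A frequency retained by $Q$ contributes $O(a_1^2)$ to $\mathcal V$ and satisfies
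$$a_1^{s+1}(a_2\cdots a_m)^2\le C/\tau.\tag{8}$$

Suppose $s\le5$. Summing first over $a_1$ gives
$$\mathcal V\le C\tau^{-3/(s+1)}\Big(\sum_{a\le C/\tau}a^{-6/(s+1)}\Big)^{m-1}.$$
For $s<5$ this is (7) with $(k,b)=(1,2)$. For $s=5$ it gives $\mathcal V\le C\tau^{-1/2}\log^{m-1}(2/\tau)$, and hence the rate $(n^{-1}\log^{m-1}n)^{4/5}$.

Suppose $s>5$, and let $A=\tau^{-1/(s+2m-1)}$. Frequencies with $a_1<A$ contribute $O(A^{m+2})$. On the shell $2^lA\le a_1<2^{l+1}A$, (8) gives
$$a_2\cdots a_m\le\Pi_l:=CA^{m-1}2^{-l(s+1)/2}.$$
For $0<t<1$, bound the indicator of this condition by $(\Pi_l/(a_2\cdots a_m))^t$. The number of admissible $(a_2,\dots,a_m)$ is then at most $C\Pi_l^t(2^lA)^{(m-1)(1-t)}$. So the shell contributes at most
$$CA^{m+2}\,2^{l[3-t(s+1)/2+(m-1)(1-t)]}.$$
Since $s>5$, the bracket is negative for $t$ close to $1$. Thus $\mathcal V\le CA^{m+2}$, which is (7) with $(k,b)=(m,2m)$. This completes the upper bounds in Theorem 2.

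## 5. Lower bounds

Minimax risks decrease with $n$, so it suffices to treat large $n$.

**Proposition 10.** Let $M=M_1\times\mathbb T^{m-k}$, where $M_1$ is $S^k$, $\mathbb{RP}^k$ or $\mathbb T^k$. Let $b$ be $k+1$, $(k+3)/2$ or $2k$, respectively. Then the minimax risk of $\{g\in\mathcal G_s:\|Kg\|_{H^{s+b}}\le L\}$ is at least $cn^{-\gamma(k,b)}$.

*Proof.* Put $A=n^{1/(2s+2b+k)}$. Let $E$ be the space of real functions on $M_1$ spanned by the harmonics of degree in $[A,2A]$. On $\mathbb T^k$, use instead the frequencies with every $|j_i|\in[A,2A]$. Regard these as functions on $M$. Then $\nu:=\dim E\asymp A^k$. By Lemma 9, for $w\in E$,
$$\|Kw\|\asymp A^{-b}\|w\|,\qquad\|\nabla Kw\|\asymp A^{1-b}\|w\|.$$

*A bounded packing.* We use a Gaussian volume argument in the style of Gluskin. Bernstein's inequality for trigonometric polynomials, applied on great circles or coordinate circles, gives $\|\nabla w\|_\infty\le CA\|w\|_\infty$ on $E$. Hence there is a set $S$ of at most $C\nu$ points with $\|w\|_\infty\le2\max_S|w|$ for all $w\in E$.

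Let $w=\nu^{-1/2}\sum_jz_j\phi_j$, where $(\phi_j)$ is an orthonormal basis of $E$ and the $z_j$ are independent standard Gaussians. By homogeneity, each $w(x)$ has variance $1/|M|$. Šidák's inequality [Si] states that $\mathbb P(\max_i|Y_i|\le t)\ge\prod_i\mathbb P(|Y_i|\le t)$ for every centered Gaussian vector $(Y_i)$. It gives
$$\mathbb P(\|w\|_\infty\le1)\ge e^{-C\nu}.$$
Bounding the Gaussian density by its maximum shows that every $L^2$ ball of radius $c_0$ has probability at most $(\sqrt e\,c_0)^\nu$. So for a small constant $c_0$, a maximal $c_0$-separated subset $\mathcal W$ of $\{w\in E:\|w\|_\infty\le1\}$ has at least $e^\nu$ elements.

*The hypotheses.* For $w\in\mathcal W$, put $g_w=|M|^{-1}+\varepsilon A^{-s}w$ and $f_w=Kg_w$. For a small fixed $\varepsilon$, all $g_w$ belong to the class. The Kullback–Leibler divergence between the laws of any two samples is at most
$$Cn\|f_w-f_{w'}\|^2\le Cn\varepsilon^2A^{-2s-2b}=C\varepsilon^2A^k\le\nu/4.$$
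Also $|\sigma^2\nabla\log f_w|\le C\varepsilon$, and $\operatorname{Exp}_x$ is uniformly bi-Lipschitz on vectors this small. By (4), for $w\ne w'$ and large $A$,
$$\Big(\int d^2(\delta_{T,w},\delta_{T,w'})\,dx\Big)^{1/2}\ge c\|\nabla(f_w-f_{w'})\|-C\|f_w-f_{w'}\|\ge c'A^{1-s-b}.$$
Since $f_w\ge c$, Fano's inequality [Ts, Ch. 2] bounds the minimax risk below by $cA^{2-2s-2b}=cn^{-\gamma(k,b)}$. ∎

Taking $k=m$, and also $k=1$ for the torus, proves the lower bounds in Theorem 2. Taking $M_1=\mathbb{RP}^{m_r}$ and $s=r-(m_r+3)/2\ge0$ proves the first claim of Theorem 1(c).

**Arbitrary priors.** Let $h=n^{-1/3}$, and fix a small $\varepsilon>0$. On the circle, let $G_0$ and $G_1$ both spread mass $1-\varepsilon$ uniformly. The prior $G_0$ puts the remaining mass at $0$, and $G_1$ splits it equally between $\pm h$. Then
$$f_1(x)-f_0(x)=\tfrac\varepsilon2\big(p_0(x+h)+p_0(x-h)-2p_0(x)\big).$$
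The function $p_0$ is piecewise smooth, with a single nonzero jump of $p_0'$ at $\pi$. So $f_1-f_0$ is $O(h)$ within distance $h$ of $\pi$, and $O(h^2)$ elsewhere. Hence $\|f_1-f_0\|^2\le Ch^3$, and the two sample laws have bounded Kullback–Leibler divergence.

On $(\pi-h,\pi)$, the jump gives $|f_1'-f_0'|\ge c$. As above, the two tangential denoisers are at squared $L^2$ distance at least $ch$. Le Cam's two-point bound [Ts, Thm. 2.2] gives minimax risk at least $cn^{-1/3}$. On $\mathbb T^m$, take products with the uniform law. This completes the proof of Theorem 1. ∎

## 6. Proof of Theorem 3

Constants depend only on $M$ unless stated otherwise. Let $\mathrm{Rm}$ be the curvature tensor, with the sign convention $\operatorname{Ric}(w)=\sum_i\mathrm{Rm}(w,e_i)e_i$.

Fix $x$ with $G(\operatorname{Cut}x)=0$. Write $\mathbb E_x$ for posterior expectation, $V=\operatorname{Log}_x\Theta$ and $\Phi(a)=\mathbb E_xd^2(a,\Theta)$. Recall that $\mu=\mathbb E_xV$, and put
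$$\Xi=\tfrac13\mathbb E_x[\mathrm{Rm}(\mu,V)V],\qquad\omega=(\mathbb E_x|V|^5)^{1/5},\qquad\epsilon=\omega^3|\mu|+\omega^5 .$$
Then $|\mu|\le\omega$ and $|\Xi|\le C\omega^2|\mu|$.

The correction $\Xi$ appears in Pennec's expansion of the Fréchet mean of a measure with small support [Pe]. The next lemma allows arbitrary support and controls the error by moments.

**Lemma 11.** For every minimizer $\delta_B(x)$ of $\Phi$,
$$d\big(\delta_B(x),\operatorname{Exp}_x(\mu+\Xi)\big)\le C\epsilon,\qquad\big|\Phi(\delta_T(x))-\Phi(\delta_B(x))-|\Xi|^2\big|\le C\epsilon(|\Xi|+\epsilon).$$

*Proof.* Both left sides are bounded and $\epsilon\ge\omega^5$. So we may assume that $\omega$ is below a small constant.

Let
$$e(v,w)=d^2(\operatorname{Exp}_xv,\operatorname{Exp}_xw)-|v-w|^2.$$
For some $r_0=r_0(M)>0$, this is smooth in $(x,v,w)$ when $|v|,|w|\le r_0$. By (F2), $e$ and $\nabla_ve$ vanish at $v=0$, and $e$ and $\nabla_we$ vanish at $w=0$. Applying Taylor's theorem in each variable gives
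$$e=\sum a_{ijkl}(v,w)\,v^iv^jw^kw^l$$
with smooth coefficients. The quartic Taylor term of $e$ is $-\frac13\langle\mathrm{Rm}(w,v)v,w\rangle$; see [Pe] or [Vi, Ch. 14]. Therefore
$$\nabla_we=-\tfrac23\mathrm{Rm}(w,v)v+O\big(|v|^2|w|(|v|+|w|)\big),\qquad|\nabla_w^2e|\le C|v|^2.\tag{9}$$

The triangle inequality in $L^2$ gives $d(x,\delta_B(x))\le2\Phi(x)^{1/2}\le2\omega$. So $\delta_B(x)=\operatorname{Exp}_x(\mu+z_B)$ with $|z_B|\le3\omega$. For $|z|\le3\omega$ we have the identity
$$\Phi(\operatorname{Exp}_x(\mu+z))-\Phi(\delta_T(x))=|z-\Xi|^2-|\Xi|^2+\psi(z),\tag{10}$$
where
$$\psi(z)=\mathbb E_x\big[e(V,\mu+z)-e(V,\mu)+\tfrac23\langle\mathrm{Rm}(\mu,V)V,z\rangle\big].$$

On the event $|V|\le r_0$, (9) bounds the $z$-gradient of the integrand by
$$C|V|^2\big(|\mu||V|+|\mu|^2+|z|\big).$$
The complementary event has probability at most $C\omega^5$, and on it the integrand is $C$-Lipschitz in $z$. Hence $\psi(0)=0$ and
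$$|\psi(z)-\psi(z')|\le C\big(\epsilon+\omega^2(|z|+|z'|)\big)|z-z'|.\tag{11}$$

Note that $|\Xi|\le3\omega$ and $\omega^2|\Xi|\le C\epsilon$. Comparing (10) at $z_B$ and at $\Xi$ gives
$$|z_B-\Xi|^2\le C\big(\epsilon+\omega^2|z_B-\Xi|\big)|z_B-\Xi|.$$
As $\omega$ is small, $|z_B-\Xi|\le C\epsilon$. This is the first claim. Now (11) gives $|\psi(z_B)|\le C\epsilon(|\Xi|+\epsilon)$, and (10) at $z_B$ gives the second claim. ∎

We also need the global inequality
$$\Phi(a)-\Phi(\delta_B(x))\le Cd^2(a,\delta_B(x))\qquad(a\in M).\tag{12}$$
To prove it, take a unit-speed geodesic with $c(0)=\delta_B(x)$ and $c(t)=a$, where $t=d(a,\delta_B(x))$. By (F1),
$$\Phi(c(t))+\Phi(c(-t))-2\Phi(c(0))\le Ct^2.$$
Since $\Phi(c(-t))\ge\Phi(c(0))$, (12) follows.

### Part (a): upper bound

We have $|\Xi|\le C\omega^3$ and $\epsilon\le C\omega^4$. By Jensen's inequality and (F3), for $q\ge5$ and every prior,
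$$\mathbb E\,\omega(X)^q\le\mathbb E\,d^q(X,\Theta)\le C_q\sigma^q.$$
Lemma 11 therefore gives $\mathbb E\,d^2(\delta_T(X),\delta_B(X))\le C\sigma^6$. Together with (12) and the triangle inequality, this proves (1). The lemma also gives, uniformly over priors,
$$R(\delta_T)-R(\delta_B)=\mathbb E|\Xi(X)|^2+O(\sigma^7).\tag{13}$$

### Part (a): sharpness

If $M$ is not flat, there are a point $o$ and a unit vector $e\in T_oM$ with $\mathrm{Rm}(\cdot,e)e\ne0$. Let $G$ put mass $1/2$ on each of $\theta_\pm=\operatorname{Exp}_o(\pm\sigma e)$.

Consider $x=\operatorname{Exp}_o(\sigma y)$ with $|y|\le1$, and identify nearby tangent spaces by a smooth orthonormal frame. As $\sigma\to0$, uniformly in $y$, we have $\sigma^{-1}\operatorname{Log}_x\theta_\pm\to\pm e-y$. The posterior weights of $\theta_\pm$ tend to $(1\pm t)/2$, where $t=\tanh\langle y,e\rangle$. So in the limit, $V/\sigma$ has mean $te-y$ and covariance $(1-t^2)\,e\otimes e$. By the antisymmetry of $\mathrm{Rm}$,
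$$\sigma^{-3}\Xi(x)\to-\tfrac13(1-t^2)\,\mathrm{Rm}(y,e)e .$$
This limit is not identically zero, and $f\ge c\sigma^{-m}$ on the ball considered. Hence $\mathbb E|\Xi(X)|^2\ge c\sigma^6$, and (13) proves the claim.

### Part (b)

Constants may now depend on $g$. By (F3), the posterior density of $V$ on $T_xM$ is
$$f(x)^{-1}(2\pi\sigma^2)^{-m/2}e^{-|v|^2/2\sigma^2}\Big[g(x)+\langle\nabla g(x),v\rangle+O\big(|v|\,\varpi(|v|)+\sigma^2\big)\Big].$$
Here $\varpi$ is bounded, $\varpi(t)\to0$ as $t\to0$, and the error is uniform in $x$ and $v$. Gaussian integration gives, uniformly in $x$,
$$f\to g,\qquad\mu=\sigma^2\nabla\log g+o(\sigma^2),\qquad\mathbb E_x[V\otimes V]=\sigma^2I+O(\sigma^3),\qquad\omega=O(\sigma).$$
Hence $\epsilon=O(\sigma^5)$ and
$$\Xi=\tfrac{\sigma^2}3\operatorname{Ric}(\mu)+O(\sigma^5)=\tfrac{\sigma^4}3\operatorname{Ric}(\nabla\log g)+o(\sigma^4).$$

Integrating the second estimate of Lemma 11 against $f$ gives the $\sigma^8$ asymptotic. The first estimate shows that $\delta_B$ is uniformly within $O(\sigma^4)$ of $\delta_T$, and within $O(\sigma^5)$ of the corrected rule. The remaining claims follow from (12). ∎

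## 7. What remains open

I do not know whether the logarithms in Theorem 1(b), or at the transition points of Theorem 2, are necessary. Optimality in Theorem 1(a) is proved only when $m_r$ is an integer, which covers all half-integer $r\ge2$ and all $r\ge(m+3)/2$. The rates $n^{-2/5}$ and $(\log n/n)^{1/3}$ need no knowledge of the prior, but the faster rates use $r$ or $s$ for tuning.
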